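\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Five-Point Proof that Bergsma--Dassios Sign Covariance\\
Characterises Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bergsma--Dassios sign covariance $\tau^*$ of two real random variables
is nonnegative and vanishes only under independence, whatever their joint
law. The two existing proofs of this fact rest on sum-of-squares
certificates for finite probability tables, followed by a passage to the
limit. We give a short proof that works with the given law directly. It
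adds a fifth observation to the four that define $\tau^*$ and exchanges it
with each of them in turn. The argument yields $\tau^*\ge4\mathcal B$,
where $\mathcal B$ is the unscaled Blum--Kiefer--Rosenblatt functional. The
constant $4$ is best possible and improves the earlier values $2$ and $8/3$.
\end{abstract}

\section{Introduction}

A measure of dependence can detect every alternative to independence only
if no dependent law gives it the value zero. For rank-based measures, ties
are a main obstacle to proving this. Bergsma and Dassios~\cite{BD14}
conjectured in 2014 that their sign covariance $\tau^*$ is positive for
every dependent law on $\mathbb R^2$. Their own proof covered discrete laws,
laws with a density, and mixtures of the two. For continuous margins the
conjecture follows from the identity
\begin{equation}\label{eq:classical}
 \tau^*=12\mathcal H+24\mathcal B,
\end{equation}
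which goes back to Yanagimoto~\cite{Yan70} and to Drton, Han, and
Shi~\cite{DHS20}. Here, with $F$ the joint distribution function and
$D(x,y):=F(x,y)-F_X(x)F_Y(y)$,
\[
 \mathcal H:=\int D^2\,dF,\qquad \mathcal B:=\iint D^2\,dF_X\,dF_Y
\]
are the functionals of Hoeffding~\cite{Hoe48} and of Blum, Kiefer, and
Rosenblatt~\cite{BKR61}. With ties, \eqref{eq:classical} can fail.

Two proofs of the full conjecture appeared in 2026. Gr\"unewald and
Huang~\cite{GH26} wrote a quartet covariance of labelled trees as a sum of
four families of squares and deduced $\tau^*\ge2\mathcal B$. Bergsma and
Dassios~\cite{BD26} then found replacements for $\mathcal H$ and
$\mathcal B$ that restore \eqref{eq:classical} under ties, proved that both
are nonnegative, and obtained $\tau^*\ge\frac83\mathcal B$, without claiming
that this constant is optimal. Each proof first treats finite tables by an
explicit sum-of-squares certificate and then reaches general laws by
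quantisation.

\medskip
\noindent\textbf{Main statistical result.}
Corollary~\ref{cor:main} states that every real-valued random vector $(X,Y)$
satisfies
\[
 \tau^*(X,Y)\ge4\mathcal B(X,Y),
\]
and that $\tau^*(X,Y)=0$ if and only if $X$ and $Y$ are independent. The
normalisations are those of \cite{GH26,BD26}, and nothing is assumed about
the law. Proposition~\ref{prop:sharp} shows that $4$ cannot be increased.
To our knowledge the optimal constant is new.

The proof is self-contained and needs neither a certificate nor an
approximation. Let $J$ be the operator that sums a function of five
observations over the four exchanges of one distinguished observation with
another. It is self-adjoint because the observations are exchangeable.
Inspecting the order of five numbers shows that the kernel $a$ defining
$\tau^*$ can be written as $a=k+(J-2)m$, where $k$ and $m$ are built from
kernels whose pairings are squares. So $a$ may be replaced by $k$ whenever
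it is paired with a function satisfying $Jf=2f$. Making this replacement
once in each coordinate gives the inequality.

Several ingredients have precedents. Kernels that compare four observations
with a fifth are due to Hoeffding~\cite{Hoe48}, and the cancellation of
five-point terms underlies \eqref{eq:classical}; see \cite{Yan70,EZ20b}.
For samples without ties, Theorem~\ref{thm:identity} reduces to the
caterpillar case of Pachter's five-leaf identity~\cite{Pac26}. The squares
in \eqref{eq:square} are, up to a constant, the squared determinants of
\cite{GH26,BD26}, and \eqref{eq:median} is a five-point relative of the
inclusion--exclusion formulas in those papers. Treating the two coordinates
in succession is also a feature of \cite{BD26}. The operator $J$ is a
Jucys--Murphy element~\cite{Juc74,Mur81}, and representations of the
symmetric group were applied to pattern statistics by
Even-Zohar~\cite{EZ20a}, but no representation theory is used here. Our
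contribution is Lemma~\ref{lem:pointwise}, which holds in the presence of
ties, and the short deduction from it.

Section~\ref{sec:framework} defines the kernels and the operator $J$.
Section~\ref{sec:identity} proves an identity for $\tau^*$ and bounds its
terms. Section~\ref{sec:consequences} draws the statistical conclusions.

\section{Five-point kernel framework}\label{sec:framework}

Let $(X_0,Y_0),\ldots,(X_4,Y_4)$ be independent copies of $(X,Y)$, and put
$\mathbf X=(X_0,\ldots,X_4)$ and $\mathbf Y=(Y_0,\ldots,Y_4)$. A
\emph{kernel} is a bounded Borel function of
$z=(z_0,\ldots,z_4)\in\mathbb R^5$. For kernels $f$ and $g$, set
\[
 \ip fg:=\mathbb E\bigl[f(\mathbf X)\,g(\mathbf Y)\bigr].
\]
This bilinear form need not be symmetric. Interchanging $X$ and $Y$
interchanges its arguments.

Let $I_{ij\mid kl}(z)$ be the indicator that $z_i,z_j$ are both strictly
smaller, or both strictly larger, than both of $z_k,z_l$. The sign
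covariance is
\[
 \tau^*:=\ip aa,\qquad\text{where}\quad a:=I_{13\mid24}-I_{12\mid34}.
\]
Note that $a$ does not involve $z_0$.

For disjoint Borel sets $A,B\subseteq\mathbb R$, put
$d_{A,B}(s,t):=\one_A(s)\one_B(t)-\one_B(s)\one_A(t)$ and define the
\emph{split kernel}
\[
 \psi_{A,B}(z):=d_{A,B}(z_1,z_4)\,d_{A,B}(z_3,z_2).
\]
We abbreviate $\psi_{A,A^c}$ to $\psi_A$, so that
\begin{equation}\label{eq:cut}
 \psi_A(z)=\bigl(\one_A(z_1)-\one_A(z_4)\bigr)
           \bigl(\one_A(z_3)-\one_A(z_2)\bigr).
\end{equation}
The kernel $\psi_{A,B}$ vanishes unless two of $z_1,\ldots,z_4$ lie in $A$
and two lie in $B$. It then equals $1$, $-1$, or $0$ according as the
resulting partition is $13\mid24$, $12\mid34$, or $14\mid23$. Hence, if $A$
lies entirely to the left of $B$,
\begin{equation}\label{eq:multiple}
 \psi_{A,B}=a\cdot\one\{\text{two of $z_1,\ldots,z_4$ lie in $A$ and two in $B$}\}.
\end{equation}
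The pairs of observations indexed by $(1,4)$ and $(3,2)$ are independent and
have the same law. Therefore
\begin{equation}\label{eq:square}
 \ip{\psi_{A,B}}{\psi_{A',B'}}
 =\bigl(\mathbb E[d_{A,B}(X_1,X_4)\,d_{A',B'}(Y_1,Y_4)]\bigr)^2\ge0,
\end{equation}
and in particular
$\ip{\psi_A}{\psi_{A'}}=4\Cov(\one_A(X),\one_{A'}(Y))^2$.

For $t\in\mathbb R$, let $b_t:=\psi_{(-\infty,t]}+\psi_{(-\infty,t)}$. Then
$\frac14\ip{b_x}{b_y}$ is a sum of four squared covariances, one of which is
$D(x,y)^2$. Consequently
\begin{equation}\label{eq:Bstar}
 \mathcal B^*:=\frac14\iint\ip{b_x}{b_y}\,dF_X(x)\,dF_Y(y)\ \ge\ \mathcal B.
\end{equation}
Thus $\mathcal B^*$ is the sum of the four versions of $\mathcal B$ obtained
by using $<$ or $\le$ in each coordinate.

Let $S$ be the countable set of points that are atoms of $X$ or of $Y$.
Almost surely, every value repeated in $\mathbf X$ or in $\mathbf Y$ belongs
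to $S$. We use $z_0$ as a threshold in the kernels
\begin{gather*}
 m:=\psi_{(-\infty,z_0),(z_0,\infty)},\qquad b:=b_{z_0},\qquad
 r:=\sum_{\substack{t\in S\\t>z_0}}\psi_{\{t\},(t,\infty)}
   +\sum_{\substack{t\in S\\t<z_0}}\psi_{(-\infty,t),\{t\}},\\
 k:=m+b+r.
\end{gather*}
At any point, at most one term of $r$ is nonzero. Call a kernel a
\emph{split sum} if, for each fixed $z_0$, it is a countable (possibly
empty) sum of split kernels, with a bounded number of them nonzero at any
point. The kernels $m,b,r,k$ are split sums. Conditioning on $(X_0,Y_0)$ and
applying \eqref{eq:square} term by term gives
\begin{equation}\label{eq:positive}
 \ip fg\ge0\qquad\text{for all split sums $f$ and $g$.}
\end{equation}

Finally, let $z^{(i)}$ be $z$ with the coordinates $z_0$ and $z_i$
exchanged, and define
\[
 (Jf)(z):=\sum_{i=1}^4f\bigl(z^{(i)}\bigr).
\]
Exchangeability of the five observations gives $\ip{Jf}{g}=\ip{f}{Jg}$. We
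call $f$ \emph{balanced} if $Jf=2f$. \emph{Every $\psi_A$ is balanced.}
Indeed, by \eqref{eq:cut} the terms $i=1$ and $i=4$ of $J\psi_A$ add up to
$\psi_A$, since $\one_A(z_0)$ cancels, and so do the terms $i=2$ and $i=3$.

\section{Five-point identity and lower bound}\label{sec:identity}

\begin{theorem}\label{thm:identity}
For every bivariate law and every balanced kernel $f$,
\begin{equation}\label{eq:replace}
 \ip fa=\ip fk\qquad\text{and}\qquad\ip af=\ip kf.
\end{equation}
Moreover,
\begin{equation}\label{eq:identity}
 2\tau^*=\ip{a}{b+r}+\ip{b+r}{a}+\ip mk+\ip km.
\end{equation}
\end{theorem}

The proof rests on two facts about five real numbers.

\begin{lemma}\label{lem:pointwise}
\textup{(i)} The kernel $a+m$ is balanced.

\textup{(ii)} We have $a+m=Jm+b+r$ at every $z$ whose repeated values belong
to $S$.
\end{lemma}

\begin{proof}
Let $u_1\le u_2\le u_3\le u_4$ be the values $z_1,\ldots,z_4$ in increasing
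order. Note that $a=0$ when $u_2=u_3$. By \eqref{eq:multiple},
\begin{align}
 m&=a\cdot\one\{u_2<z_0<u_3\},\label{eq:m}\\
 b_t&=a\cdot\bigl(\one\{u_2\le t<u_3\}+\one\{u_2<t\le u_3\}\bigr).\label{eq:b}
\end{align}

(i) The median $\mu(z)$ of all five coordinates is the point of $[u_2,u_3]$
nearest to $z_0$. So \eqref{eq:m} and \eqref{eq:b} give, for every $z$,
\begin{equation}\label{eq:median}
 a(z)+m(z)=b_{\mu(z)}(z).
\end{equation}
Each $b_t$ is balanced, and $\mu(z^{(i)})=\mu(z)$ for all $i$. Hence $a+m$
is balanced.

(ii) The term $m(z^{(i)})$ equals $a(z^{(i)})$ if two of the five
coordinates are strictly below $z_i$ and two are strictly above it, and is
zero otherwise. This condition says that either
\[
 \max(z_0,u_1)<z_i=u_2<u_3
 \qquad\text{or}\qquad
 u_2<u_3=z_i<\min(z_0,u_4).
\]
It holds for at most one $i$. In both cases, putting $z_0$ in the place of
$z_i$ does not change which two of the positions $1,\ldots,4$ hold the lower
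pair, and that pair remains strictly below the other. So $a(z^{(i)})=a(z)$,
and
\[
 Jm=a\cdot\bigl(\one\{z_0<u_2,\ u_1<u_2\}+\one\{z_0>u_3,\ u_3<u_4\}\bigr).
\]
As repeated values belong to $S$, \eqref{eq:multiple} gives
\[
 r=a\cdot\bigl(\one\{z_0<u_2,\ u_1=u_2\}+\one\{z_0>u_3,\ u_3=u_4\}\bigr).
\]
Adding these two formulas to \eqref{eq:b} with $t=z_0$, we obtain
\[
 Jm+b+r=a\cdot\bigl(\one\{z_0<u_3\}+\one\{z_0>u_2\}\bigr)=a+m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
By Lemma~\ref{lem:pointwise}(ii), $a-k=Jm-2m$ almost surely at $\mathbf X$
and at $\mathbf Y$. For balanced $f$, therefore,
\[
 \ip{f}{a-k}=\ip{f}{Jm-2m}=\ip{Jf-2f}{m}=0,
\]
and likewise $\ip{a-k}{f}=0$. This is \eqref{eq:replace}. By
Lemma~\ref{lem:pointwise}(i) we may take $f=a+m$, which gives
\begin{align*}
 \tau^*+\ip ma&=\ip am+\ip{a}{b+r}+\ip mk,\\
 \tau^*+\ip am&=\ip ma+\ip{b+r}{a}+\ip km.
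\end{align*}
The sum of these equations is \eqref{eq:identity}.
\end{proof}

The last two terms of \eqref{eq:identity} are nonnegative by
\eqref{eq:positive}. A second use of \eqref{eq:replace} bounds the first
two.

\begin{lemma}\label{lem:bound}
Both $\ip{a}{b+r}$ and $\ip{b+r}{a}$ are at least $4\mathcal B^*$.
\end{lemma}

\begin{proof}
By the symmetry between $X$ and $Y$, it suffices to treat $\ip{a}{b+r}$.
Fix disjoint Borel sets $A,B$, and consider the split sum
\[
 g(z):=\one_{A\cup B}(z_0)\,\psi_{A,B}(z)
      =\psi_A(z)\prod_{i=0}^4\one_{A\cup B}(z_i).
\]
The product is symmetric in the five coordinates, so $g$ is balanced. Since
$Y_0$ is independent of observations $1,\ldots,4$, \eqref{eq:replace} and
\eqref{eq:positive} give
\[
 P(Y\in A\cup B)\,\ip{a}{\psi_{A,B}}=\ip ag=\ip kg\ge\ip bg\ge0.
\]
If the probability is zero, then $\psi_{A,B}(\mathbf Y)=0$ almost surely.
Thus $\ip{a}{\psi_{A,B}}\ge0$ in all cases, and conditioning on $Y_0$ yields
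$\ip ar\ge0$. For $B=A^c$, the display gives
$\ip{a}{\psi_A}\ge\ip{b}{\psi_A}$. Hence
\[
 \ip ab=\int\ip{a}{b_y}\,dF_Y(y)\ge\int\ip{b}{b_y}\,dF_Y(y)
 =\iint\ip{b_x}{b_y}\,dF_X(x)\,dF_Y(y)=4\mathcal B^*.\qedhere
\]
\end{proof}

\section{Statistical consequences}\label{sec:consequences}

\subsection{Strict positivity under dependence}

\begin{corollary}\label{cor:main}
Every real-valued random vector $(X,Y)$ satisfies
\begin{equation}\label{eq:main}
 \tau^*\ge4\mathcal B^*\ge4\mathcal B.
\end{equation}
If $X$ and $Y$ are independent, then $\tau^*=0$. Otherwise $\tau^*>0$.
\end{corollary}

\begin{proof}
The first inequality follows from \eqref{eq:identity}, \eqref{eq:positive},
and Lemma~\ref{lem:bound}. The second is \eqref{eq:Bstar}.

Exchanging $z_2$ and $z_3$ changes the sign of $a$, so
$\mathbb E\,a(\mathbf X)=0$. Under independence, therefore,
$\tau^*=\mathbb E\,a(\mathbf X)\,\mathbb E\,a(\mathbf Y)=0$.

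That dependence forces $\mathcal B>0$ is known~\cite{BKR61,WDM18}. For
completeness we give the argument, essentially as in \cite{GH26}. Under
dependence there is a point with $|D(x^*,y^*)|=4\varepsilon>0$. We have
$D(x,y)=\Cov(\one\{X\le x\},\one\{Y\le y\})$, and
$|\Cov(\one_E,\one_{E'})|\le P(E)$ for all events $E,E'$. Hence $F_X(x^*)$
and $F_Y(y^*)$ are at least $4\varepsilon$, and for $x\le x^*$ and
$y\le y^*$,
\[
 |D(x^*,y^*)-D(x,y)|\le
 \bigl(F_X(x^*)-F_X(x)\bigr)+\bigl(F_Y(y^*)-F_Y(y)\bigr).
\]
Let $x_*$ be the least $x$ with $F_X(x)\ge F_X(x^*)-\varepsilon$, which
exists by right continuity. Then $P(X<x_*)\le F_X(x^*)-\varepsilon$, so
$P(x_*\le X\le x^*)\ge\varepsilon$. Define $y_*$ in the same way. On
$[x_*,x^*]\times[y_*,y^*]$ we have $|D|\ge2\varepsilon$. Thus
$\mathcal B\ge4\varepsilon^4>0$, and \eqref{eq:main} gives $\tau^*>0$.
\end{proof}

\subsection{Sharpness of the constant}

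\begin{proposition}\label{prop:sharp}
There is no $c>4$ such that $\tau^*\ge c\,\mathcal B$ for every bivariate
law.
\end{proposition}

\begin{proof}
Let $X=Y$ take the values $0$ and $1$ with probabilities $p$ and $1-p$,
where $0<p<1$. On $\{0,1\}^5$ we have $a=\psi_{(-\infty,0]}$, so
\eqref{eq:square} gives $\tau^*=4D(0,0)^2$, with $D(0,0)=p(1-p)\ne0$. Also
$\mathcal B=p^2D(0,0)^2$. The ratio $\tau^*/\mathcal B=4/p^2$ tends to $4$
as $p\to1$.
\end{proof}

\section{Discussion}

The proof shows how ties alter the classical identity. Suppose that both
margins are continuous. Then $r=0$ and $b=2m$ almost surely, and
$\mathcal B^*=4\mathcal B$. By \eqref{eq:square},
$\ip mk=\ip km=3\ip mm=12\mathcal H$. By \eqref{eq:replace},
$\ip{a}{b_y}=\frac32\ip{b}{b_y}$, so $\ip ab=6\mathcal B^*=24\mathcal B$,
and likewise $\ip ba=24\mathcal B$. Thus \eqref{eq:identity} becomes
\eqref{eq:classical}. Atoms have two effects: they separate $b$ from $2m$,
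and they introduce $r$. All three kernels are still split sums, so the
positivity argument is unaffected.

Corollary~\ref{cor:main} contains the zero characterisation and the
universal comparisons of $\tau^*$ with $\mathcal B$ proved in \cite{GH26}
and \cite{BD26}. Those papers have further results that we do not address,
among them the statements on general trees in the former and the separate
bounds for the two tie-symmetrised components in the latter.

\end{document}
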